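\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Flows of $G_2$-Structures with K\"ahler Initial Data\\ and the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Picard and Suan that the $G_2$-Laplacian flow, started from a K\"ahler metric on a Calabi--Yau $2$- or $3$-fold, exists for all time and converges to a torsion-free $G_2$-structure. The main observation is that the underlying complex Monge--Amp\`ere flow is a supersolution of the K\"ahler--Ricci flow run at a variable speed. One application of the Schwarz lemma then controls both the metric and its potential. The same argument covers the Laplacian coflow. Neither Yau's theorem nor any convergence theorem for Monge--Amp\`ere flows is assumed.
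\end{abstract}

\tableofcontents

\section{Introduction}
\label{sect-intro}

The Laplacian flow of Bryant \cite{Bry05} and the Laplacian coflow of Karigiannis--McKay--Tsui \cite{KMT12} are meant to deform a closed or coclosed $G_2$-structure into a torsion-free one. With the signs used here, they read
\[
    \partial_t \varphi = \Delta_d \varphi
    \qquad \text{and} \qquad
    \partial_t \psi = \Delta_d \psi,
\]
where $\psi = \star\varphi$ and $\Delta_d = dd^* + d^*d$ is the Hodge Laplacian of the evolving metric. Picard and Suan \cite{PS22} showed that both flows converge for a class of initial data taken from K\"ahler geometry, with no smallness assumption. The purpose of this paper is to give a simpler proof of their results.

A Calabi--Yau $n$-fold will mean a compact connected complex manifold $X^{2n}$ with a K\"ahler form $\omega$ and a nowhere vanishing holomorphic $(n,0)$-form $\Omega$. The metric need not be Ricci-flat. For $n = 3$, let $r$ be the angle coordinate on $M^7 = S^1 \times X^6$ and put
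\begin{equation}
\label{eqn-ansatz-3}
    \Phi(\omega,\Omega) = \Re\Omega - dr \wedge \omega,
    \qquad
    \Psi(\omega,\Omega) = -2\, dr \wedge \Im\Omega - \tfrac18 \omega^2.
\end{equation}
For $n = 2$, let $r^1, r^2, r^3$ be the angle coordinates on $M^7 = T^3 \times X^4$. We abbreviate $dr^{12} = dr^1 \wedge dr^2$ and so on, and put
\begin{equation}
\label{eqn-ansatz-2}
\begin{aligned}
    \Phi(\omega,\Omega) &= -dr^{123} + dr^1 \wedge \omega + dr^2 \wedge \Re\Omega + dr^3 \wedge \Im\Omega, \\
    \Psi(\omega,\Omega) &= 2^{-\frac43}\big( {-\tfrac12} \omega^2 + dr^{23} \wedge \omega \big) + 2^{\frac23} \big( dr^{31} \wedge \Re\Omega + dr^{12} \wedge \Im\Omega \big).
\end{aligned}
\end{equation}
In each case $\Phi$ is the $3$-form of a closed $G_2$-structure, and $\Psi$ is the $4$-form of a second $G_2$-structure, which is coclosed.

\begin{thm}[Picard--Suan]
\label{thm-flow}
Let $(X^{2n},\omega,\Omega)$ be a Calabi--Yau $n$-fold with $n = 2$ or $3$. The Laplacian flow with $\varphi_0 = \Phi(\omega,\Omega)$ exists for all $t \geq 0$ and converges in $C^\infty$ to the stationary, torsion-free structure
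\[
    \varphi_\infty = \Phi(\Theta_\infty^* \omega_\CY, \Theta_\infty^* \Omega).
\]
Here $\Theta_\infty$ is a diffeomorphism of $X^{2n}$ and $\omega_\CY$ is the unique Ricci-flat K\"ahler form in $[\omega]$.
\end{thm}

\begin{thm}[Picard--Suan]
\label{thm-coflow}
Under the same hypotheses, the Laplacian coflow with $\psi_0 = \Psi(\omega,\Omega)$ has a solution for all $t \geq 0$ which converges in $C^\infty$ to the stationary, torsion-free structure
\[
    \psi_\infty = \Psi(\Theta_\infty^* \omega_\CY, \Theta_\infty^* \Omega)
\]
for some diffeomorphism $\Theta_\infty$ of $X^{2n}$.
\end{thm}

The proof in \cite{PS22} has two parts. Four computations, one for each flow and each dimension, reduce the problem modulo diffeomorphisms to a scalar equation
\begin{equation}
\label{eqn-MA}
    \partial_t u = H(\rho), \qquad \chi = \omega + \ddb u > 0, \qquad \rho = |\Omega|_\chi^{-2}, \qquad u|_{t=0} = 0.
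\end{equation}
The function $H$ is a multiple of $\rho^{\frac13}$ for the flow (the MA$^{\frac13}$ flow) and of $\log\rho$ for the coflow (the K\"ahler--Ricci flow). The analysis of \eqref{eqn-MA} is then imported from Picard--Zhang \cite{PZ19} and Cao \cite{Cao85}.

Most of the difficulty of Theorem \ref{thm-flow} lies in \cite{PZ19}. There the potential is first bounded by the Aleksandrov--Bakelman--Pucci method. Next, $\tr_\omega\chi$ is bounded by the Aubin--Yau computation. For a power of the determinant this produces bad third order terms, which are absorbed by adding the square of the speed to the test function, as in Phong--Picard--Zhang \cite{PPZ19}. H\"older continuity of $\chi$ is then assembled from the Krylov--Safonov estimate and an elliptic $C^{2,\alpha}$ estimate for equations with H\"older right-hand side.

We keep the reduction to \eqref{eqn-MA} and replace this analysis. Our starting point is that in both cases
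\begin{equation}
\label{eqn-super}
    \partial_t \chi \geq -p \Ric(\chi), \qquad p = \rho H'(\rho),
\end{equation}
while the linearization of \eqref{eqn-MA} is $\partial_t - p\Delta_\chi$, with the same function $p$. The difference between the two sides of \eqref{eqn-super} has the wrong sign for estimating $\tr_\omega\chi$, but it has the right sign for $\tr_\chi\omega$ and can then be discarded. So the Schwarz lemma applies with no new terms to absorb. The resulting inequality also bounds the potential, by a few lines using the heat kernel of the fixed metric $\omega$, and no separate $L^\infty$ theory is needed.

The geometric part shortens as well. The case $n = 2$ is the case $n = 3$ applied to $T^2 \times X^4$, and both Hodge Laplacians follow from the product rule for $d^*$. Compactifying the time interval shows directly that $\Theta_\infty$ is a diffeomorphism, in place of the Jacobian estimate and covering argument of \cite{PS22}.

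\begin{rmk}
The individual tools are known. The scalar equation and the vector fields generating the diffeomorphisms are those of \cite{PS22}, where the use of diffeomorphisms is credited to \cite{FPPZ21}. The Schwarz lemma computation is that of Chern and Lu \cite{Lu68} and Yau \cite{Yau78b}. Song--Tian \cite{ST07} brought it to the K\"ahler--Ricci flow, where our test function is standard; see for instance the recent proof of Cao's theorem by Chow--Liao \cite{CL26}. That a second order estimate of the shape \eqref{eqn-trace} implies a uniform estimate was shown by Weinkove and Tosatti--Weinkove, using Moser iteration; see \cite{TW10} and the references there. The elementary inequality \eqref{eqn-submean}, which we use instead, is also the starting point of Guo--Song--Sturm \cite{GSS26}, who apply it to the unknown metric. What we add is the observation \eqref{eqn-super}, which makes these tools available for the MA$^{\frac13}$ flow, and the shortcuts described above. We do not recover the full theorem of \cite{PZ19}, which allows any increasing $H$ in any dimension.
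\end{rmk}

From nonlinear parabolic theory we quote only short-time existence for scalar equations and the classical Evans--Krylov estimate for $\partial_t U = F(D^2U)$, stated below as Theorem \ref{thm-EK}. Two uniqueness theorems serve only to identify the objects constructed. A K\"ahler class contains at most one Ricci-flat metric \cite{Cal57}, and a Laplacian flow of closed $G_2$-structures on a compact manifold is determined by its initial value \cite{BX11}. The existence of $\omega_\CY$, due to Yau \cite{Yau78a}, comes out of the proof.

\section{Preliminaries on \texorpdfstring{$G_2$}{G2}-Structures}
\label{sect-prelims}

\subsection{Conventions}

We follow the conventions of \cite{PS22}. A $G_2$-structure $\varphi$ determines a metric $g_7$ and an orientation through $-\frac16 (V \hook \varphi) \wedge (W \hook \varphi) \wedge \varphi = g_7(V,W)\, \vol$. For the standard model, take a coframe $e^0, \dots, e^6$ and set
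\[
    \sigma = e^{12} + e^{34} + e^{56}, \qquad \Upsilon = (e^1 + ie^2) \wedge (e^3 + ie^4) \wedge (e^5 + ie^6).
\]
Then $\varphi = \Re\Upsilon - e^0 \wedge \sigma$ is a $G_2$-structure for which the coframe is oriented and orthonormal, and
\begin{equation}
\label{eqn-model}
    \star \Re\Upsilon = -e^0 \wedge \Im\Upsilon, \qquad \star(e^0 \wedge \sigma) = \tfrac12 \sigma^2, \qquad \star^2 = 1.
\end{equation}

Let $\chi = i g_{j\bar k}\, dz^j \wedge d\bar z^k$ be a K\"ahler form on $X^{2n}$. We write $g_\chi = \chi(\cdot, J\cdot)$ for its Riemannian metric, $\nabla$ for the gradient of $g_\chi$, and $\Delta_\chi = g^{j\bar k} \partial_j \partial_{\bar k}$. Near any point there are coordinates with $\Omega = dz^1 \wedge \dots \wedge dz^n$: starting from any chart, replace $z^1$ by a $z^1$-primitive of the coefficient of $\Omega$. In such coordinates $\rho = |\Omega|_\chi^{-2}$ equals $\det g_{j\bar k}$. Also $\nabla f \hook \chi = i(\overline\partial f - \partial f)$ for real functions $f$. Hence
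\begin{equation}
\label{eqn-Kahler}
    \Ric(\chi) = -\ddb \log\rho, \qquad \Lie_{\nabla f}\, \chi = 2\ddb f.
\end{equation}

\subsection{\texorpdfstring{$G_2$}{G2}-Structures from Calabi--Yau \texorpdfstring{$3$}{3}-Folds}
\label{subsect-3-folds}

Let $n = 3$, and let $a, b, c$ be positive functions on $X^6$ with $b^2 = 8a^3\rho$. This condition says that $|b\Omega|^2_{a\chi} = 8 = |\Upsilon|_\sigma^2$, so at each point $(a\chi, b\Omega, c\,dr)$ equals $(\sigma, \Upsilon, e^0)$ in a suitable coframe. We obtain a $G_2$-structure on $S^1 \times X^6$ with
\begin{equation}
\label{eqn-abc}
    \varphi = b \Re\Omega - ac\, dr \wedge \chi, \qquad
    \psi = -bc\, dr \wedge \Im\Omega - \tfrac12 a^2 \chi^2, \qquad
    g_7 = c^2 dr^2 + a\, g_\chi.
\end{equation}
By \eqref{eqn-model}, the Hodge star exchanges the first summands of $\varphi$ and $\psi$, and likewise the second summands. The forms in \eqref{eqn-ansatz-3} come from two choices:
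\begin{align}
    (a,b,c) &= \big( \tfrac12 \rho^{-\frac13},\ 1,\ 2\rho^{\frac13} \big) && \text{gives } \varphi = \Phi(\chi,\Omega), \label{eqn-closed} \\
    (a,b,c) &= \big( \tfrac12,\ \rho^{\frac12},\ 2\rho^{-\frac12} \big) && \text{gives } \psi = \Psi(\chi,\Omega). \label{eqn-coclosed}
\end{align}
When $\rho$ is constant, so are $a, b, c$. Both structures then satisfy $d\varphi = d\psi = 0$, so they are torsion-free and stationary.

All the Laplacians we need come from the next lemma.

\begin{lem}
\label{lem-Laplacian}
Give $S^1 \times X^6$ the metric \eqref{eqn-abc}. Suppose that $\alpha$ and $\gamma$ are closed forms with $\star\alpha = f\gamma$ for a positive function $f$ on $X^6$. Then
\[
    \Delta_d \alpha = -\Lie_V \alpha, \qquad V = a^{-1} \nabla \log f.
\]
\end{lem}

\begin{proof}
The form $\eta = f^{-1}\alpha$ is coclosed, and the $g_7$-gradient of $f$ is $a^{-1}\nabla f$. Therefore
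\[
    d^*\alpha = d^*(f\eta) = -a^{-1}\nabla f \hook \eta = -V \hook \alpha.
\]
Apply $d$ and use Cartan's formula with $d\alpha = 0$.
\end{proof}

\subsection{\texorpdfstring{$G_2$}{G2}-Structures from Calabi--Yau \texorpdfstring{$2$}{2}-Folds}
\label{subsect-2-folds}

Let $n = 2$. Write $T^3 \times X^4 = S^1 \times (T^2 \times X^4)$, with $r = -r^1$ on $S^1$ and complex coordinate $\zeta = r^2 - ir^3$ on $T^2$. For a constant $\kappa > 0$, the forms
\begin{equation}
\label{eqn-hat}
    \widehat\chi = \kappa\big( \chi + \tfrac{i}{2} d\zeta \wedge d\bar\zeta \big) = \kappa(\chi - dr^{23}), \qquad
    \widehat\Omega = \kappa^{-1} d\zeta \wedge \Omega
\end{equation}
make $T^2 \times X^4$ a Calabi--Yau $3$-fold, with $|\widehat\Omega|^2_{\widehat\chi} = 2\kappa^{-5} |\Omega|^2_\chi$ and
\[
    \kappa \Re\widehat\Omega = dr^2 \wedge \Re\Omega + dr^3 \wedge \Im\Omega, \qquad
    \kappa \Im\widehat\Omega = dr^2 \wedge \Im\Omega - dr^3 \wedge \Re\Omega.
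\]
Substituting into \eqref{eqn-ansatz-3} and comparing with \eqref{eqn-ansatz-2} gives
\begin{equation}
\label{eqn-2-to-3}
    \Phi(\widehat\chi,\widehat\Omega) = \Phi(\chi,\Omega) \ \text{ if } \kappa = 1, \qquad
    \Psi(\widehat\chi,\widehat\Omega) = \Psi(\chi,\Omega) \ \text{ if } \kappa = 2^{\frac13}.
\end{equation}
We therefore take $n = 3$ and $X = X^6$ until the last paragraph of \S\ref{subsect-limit}.

\section{The Laplacian Flow and Coflow}
\label{sect-flows}

\subsection{The Hodge Laplacians of \texorpdfstring{$\varphi$}{phi} and \texorpdfstring{$\psi$}{psi}}

\begin{lem}
\label{lem-flow}
Let $\varphi = \Phi(\chi,\Omega)$ and $Y = -2\nabla\rho^{\frac13}$. Then
\[
    \Delta_d \varphi = \Lie_Y \varphi - dr \wedge \ddb\big( 12\rho^{\frac13} \big).
\]
\end{lem}

\begin{proof}
By \eqref{eqn-abc} and \eqref{eqn-closed},
\[
    \star\Re\Omega = -2\rho^{\frac13} dr \wedge \Im\Omega, \qquad \star(dr \wedge \chi) = \tfrac18 \rho^{-\frac23} \chi^2, \qquad a^{-1} = 2\rho^{\frac13}.
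\]
So Lemma \ref{lem-Laplacian} applies to $\Re\Omega$ with $V = -Y$, and to $dr \wedge \chi$ with $V = 2Y$. This gives
\[
    \Delta_d\varphi = \Lie_Y \Re\Omega + 2\, dr \wedge \Lie_Y\chi = \Lie_Y\varphi + 3\, dr \wedge \Lie_Y\chi,
\]
and $\Lie_Y\chi = -4\ddb\rho^{\frac13}$ by \eqref{eqn-Kahler}.
\end{proof}

\begin{lem}
\label{lem-coflow}
Let $\psi = \Psi(\chi,\Omega)$ and $Y = -\nabla\log\rho$. Then
\[
    \Delta_d \psi = \Lie_Y \psi - \tfrac14 \chi \wedge \ddb( 4\log\rho ).
\]
\end{lem}

\begin{proof}
By \eqref{eqn-abc} and \eqref{eqn-coclosed},
\[
    \star(dr \wedge \Im\Omega) = -\tfrac12 \rho^{\frac12} \Re\Omega, \qquad \star\chi^2 = 8\rho^{-\frac12} dr \wedge \chi, \qquad a^{-1} = 2.
\]
So Lemma \ref{lem-Laplacian} applies to $dr \wedge \Im\Omega$ with $V = -Y$, and to $\chi^2$ with $V = Y$. This gives $\Delta_d\psi = \Lie_Y\psi + \frac12 \chi \wedge \Lie_Y\chi$, and $\Lie_Y\chi = -2\ddb\log\rho$ by \eqref{eqn-Kahler}.
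\end{proof}

\subsection{Solutions from Monge--Amp\`ere Flows}
\label{subsect-solutions}

From now on the two flows are treated together, with the notation
\begin{equation}
\label{eqn-H}
\begin{aligned}
    &\text{flow:} & H(\rho) &= 12\rho^{\frac13}, & \qquad Y &= -2\nabla\rho^{\frac13}, & \qquad \beta &= \tfrac13; \\
    &\text{coflow:} \quad & H(\rho) &= 4\log\rho, & Y &= -\nabla\log\rho, & \beta &= 0.
\end{aligned}
\end{equation}
In both cases $p = \rho H'(\rho) = 4\rho^\beta$.

Suppose that $u$ solves \eqref{eqn-MA}, so that $\partial_t\chi_t = \ddb H(\rho)$. Let $\alpha_t$ be $\Phi(\chi_t,\Omega)$ for the flow and $\Psi(\chi_t,\Omega)$ for the coflow. Lemmas \ref{lem-flow} and \ref{lem-coflow} both say that
\[
    \Delta_d \alpha_t = \Lie_{Y_t}\alpha_t + \partial_t\alpha_t.
\]
Define diffeomorphisms of $X$ by $\partial_t\Theta_t = Y_t \circ \Theta_t$ and $\Theta_0 = \id$, and let them act trivially on $S^1$. Then $\partial_t(\Theta_t^*\alpha_t) = \Theta_t^*(\Delta_d\alpha_t)$, which is the Laplacian of $\Theta_t^*\alpha_t$ in its own metric. Hence
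\begin{equation}
\label{eqn-solutions}
    \varphi_t = \Phi(\Theta_t^*\chi_t, \Theta_t^*\Omega), \qquad \text{respectively} \qquad \psi_t = \Psi(\Theta_t^*\chi_t, \Theta_t^*\Omega),
\end{equation}
solves the Laplacian flow, respectively the coflow, with the required initial value for as long as $u$ exists.

\section{Convergence of the Flows}
\label{sect-convergence}

\subsection{Estimates from the Schwarz Lemma}
\label{subsect-Schwarz}

Equation \eqref{eqn-MA} has linearization $\partial_t - L$ with $L = p\Delta_\chi$. It is strictly parabolic, so it has a unique smooth solution on a maximal interval $[0,T)$. Constants denoted by $C, C_k, \lambda, \lambda_k$ are positive, depend only on $(X,\omega,\Omega)$ and $k$, and may change between occurrences. Let $\nu$ be the probability measure proportional to $\omega^3$, and put $v = u - \int_X u\, d\nu$.

Differentiating \eqref{eqn-MA} in time gives $(\partial_t - L)H(\rho) = 0$. Since $H$ is increasing, the maximum principle keeps $\rho$ between its initial minimum and maximum. Thus
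\begin{equation}
\label{eqn-volume}
    C^{-1} \leq \rho,\ p,\ \frac{\chi^3}{\omega^3} \leq C, \qquad |\partial_t u| + |\partial_t v| \leq C.
\end{equation}
Next, $dH(\rho) = p\, d\log\rho$ and $dp = \beta p\, d\log\rho$. Together with \eqref{eqn-Kahler}, this gives
\[
    \partial_t\chi = \ddb H(\rho) = -p\Ric(\chi) + \beta p\; i\partial\log\rho \wedge \overline\partial\log\rho.
\]
The last term is nonnegative, which proves \eqref{eqn-super}.

\begin{lem}
\label{lem-Schwarz}
For $\tau < T$, let $m = \min_{X \times [0,\tau]} v$. There are constants $A, C > 0$, independent of $\tau$, such that
\begin{equation}
\label{eqn-trace}
    \tr_\omega\chi \leq C e^{2A(v - m)} \quad \text{on } X \times [0,\tau].
\end{equation}
\end{lem}

\begin{proof}
Let $S = \tr_\chi\omega$, and let $B \geq 0$ be an upper bound for the bisectional curvature of $\omega$. At a given point and time, choose normal coordinates for $\chi$ in which $\omega = i h_{j\bar k}\, dz^j \wedge d\bar z^k$ is diagonal, with entries $h_j$. Differentiating $S = g^{j\bar k} h_{j\bar k}$ twice gives the Chern--Lu formula
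\[
    \Delta_\chi S = \sum_j R_{j\bar j}\, h_j + \sum_{j,k,l} \frac{|\partial_k h_{j\bar l}|^2}{h_l} - \sum_{j,k} R^\omega_{j\bar j k\bar k},
\]
where $R_{j\bar k}$ is the Ricci tensor of $\chi$ and $R^\omega$ is the curvature tensor of $\omega$. The last sum is at most $BS^2$. The middle sum is at least $|\partial S|_\chi^2/S$, because $|\sum_j \partial_k h_{j\bar j}|^2 \leq S \sum_j |\partial_k h_{j\bar j}|^2/h_j$ for each $k$. On the other hand, \eqref{eqn-super} gives
\[
    \partial_t S = -\sum_j (\partial_t g_{j\bar j})\, h_j \leq p \sum_j R_{j\bar j}\, h_j.
\]
The Ricci terms cancel, leaving $(\partial_t - L)\log S \leq pBS$.

Set $A = B + 1$. Since $Lv = p(3 - S)$, we obtain from \eqref{eqn-volume} that
\[
    (\partial_t - L)(\log S - Av) \leq C - pS.
\]
At a maximum point of $\log S - Av$ on $X \times [0,\tau]$, either $t = 0$ and $S = 3$, or the left-hand side is nonnegative and $S \leq C$. It follows that $S \leq Ce^{A(v-m)}$ on all of $X \times [0,\tau]$. Finally, $\tr_\omega\chi \leq S^2\, \chi^3/\omega^3 \leq CS^2$.
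\end{proof}

\begin{lem}
\label{lem-uniform}
On $X \times [0,T)$ we have $|v| \leq C$ and $C^{-1}\omega \leq \chi \leq C\omega$.
\end{lem}

\begin{proof}
Let $P_s = e^{s\Delta_\omega}$ be the heat semigroup of the fixed metric $\omega$. For each $s > 0$ its kernel is continuous and positive on $X \times X$. So for $f \geq 0$, the function $P_s f$ lies between two positive multiples of $\int f\, d\nu$, with factors depending only on $s$ and $\omega$. Since $P_s f - f = \int_0^s P_{s'} \Delta_\omega f\, ds'$, we also have
\begin{equation}
\label{eqn-submean}
    \Delta_\omega f \geq -K \quad \Longrightarrow \quad f \leq P_s f + Ks
\end{equation}
for any smooth $f$ and constant $K$. We apply this twice.

First, $\Delta_\omega v = \tr_\omega\chi - 3 \geq -3$. At a maximum point of $v(\cdot,t)$, inequality \eqref{eqn-submean} gives $P_1(\max_X v - v) \leq 3$. As $v$ has mean zero, at every time
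\[
    \max_X v = \int_X (\max_X v - v)\, d\nu \leq C, \qquad \text{and hence} \qquad \int_X |v|\, d\nu \leq C.
\]

Second, fix $\tau < T$ and work at a time when the minimum $m$ of Lemma \ref{lem-Schwarz} is attained. Put $w = v - m \geq 0$ and $f = e^{-2Aw}$. Then $\max_X f = 1$, and \eqref{eqn-trace} gives
\[
    \Delta_\omega f \geq -2Af\, \Delta_\omega v \geq -2Af \tr_\omega\chi \geq -K
\]
with $K > 0$ independent of $\tau$. Take $s = 1/(2K)$ in \eqref{eqn-submean}. Then $P_s f \geq \frac12$ at a maximum point of $f$, so $\int f\, d\nu \geq C^{-1}$. But
\[
    -m \int_X f\, d\nu = \int_X (w - v)\, e^{-2Aw}\, d\nu \leq \frac{1}{2A} + \int_X |v|\, d\nu \leq C.
\]
Thus $m \geq -C$ for every $\tau$, and $|v| \leq C$. Now \eqref{eqn-trace} bounds $\chi$ from above, and the lower bound follows from \eqref{eqn-volume}.
\end{proof}

\subsection{Long-Time Existence and Exponential Decay}
\label{subsect-decay}

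We recall the parabolic Evans--Krylov estimate; see \cite{Kry82} and \cite[Theorem 4.13]{Wan92}. Write $Q_R = B_R \times (-R^2,0] \subset \mathbb{R}^d \times \mathbb{R}$.

\begin{thm}
\label{thm-EK}
Let $F$ be a concave function on real symmetric $d \times d$ matrices such that $\Lambda^{-1} \tr N' \leq F(N + N') - F(N) \leq \Lambda \tr N'$ for all $N$ and all $N' \geq 0$. There are $\delta \in (0,1)$ and $C'$, depending only on $d$, $\Lambda$ and $R$, such that every smooth solution of $\partial_t U = F(D^2U)$ on $Q_R$ satisfies
\[
    \|U\|_{C^{2+\delta,1+\delta/2}(Q_{R/2})} \leq C' \Big( \sup_{Q_R} |U| + |F(0)| \Big).
\]
\end{thm}

To apply it, we extend our operator to real matrices by a standard device (see \cite{Wan12,Chu14}).

\begin{lem}
\label{lem-higher}
We have $\|v\|_{C^k(X,\omega)} \leq C_k$ for every $k$, and $T = \infty$.
\end{lem}

\begin{proof}
Fix a small $R$ with $R^2 < T$ and finitely many coordinate balls $B_R$ such that the balls $B_{R/4}$ cover $X$. We arrange that $\Omega = dz^1 \wedge dz^2 \wedge dz^3$ and $\omega = \ddb\phi$ near each $\overline{B_R}$. For $t_0 \in [R^2,T)$, consider $U = \phi + u - \int_X u(\cdot,t_0)\, d\nu$ on $B_R \times (t_0 - R^2, t_0]$. It solves
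\[
    \partial_t U = G(U_{j\bar k}), \qquad G(W) = H(\det W).
\]
By \eqref{eqn-volume} and Lemma \ref{lem-uniform}, we have $|U| \leq C$, and $(U_{j\bar k})$ stays in a fixed compact set $\mathcal{W}$ of positive Hermitian matrices.

On positive Hermitian $3 \times 3$ matrices both $\det^{\frac13}$ and $\log\det$ are concave, so $G$ is the minimum of its tangent affine functions. Let $N \mapsto N^{1,1}$ be the linear map taking a real Hessian to the corresponding complex Hessian. It preserves nonnegativity and divides traces by $4$. Then $\partial_t U = F(D^2U)$, where
\[
    F(N) = \min_{W \in \mathcal{W}} \Big\{ G(W) + 4(\det W)^\beta \tr\big( W^{-1}(N^{1,1} - W) \big) \Big\}.
\]
This $F$ is a minimum of affine functions with common ellipticity constants, so Theorem \ref{thm-EK} applies. It gives a parabolic H\"older bound for the coefficients of $L$, independent of $t_0$.

Each first spatial derivative of $U$ is annihilated by $\partial_t - L$. Repeated use of the interior Schauder estimates \cite[Chapter IV]{Lie96} therefore bounds all spatial derivatives of $U$ on $B_{R/4} \times \{t_0\}$. This proves the estimates for $t \geq R^2$, and on $[0,R^2]$ they hold by smoothness.

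If $T$ were finite, then $u$ would converge smoothly as $t \to T$, because $\partial_t u = H(\rho)$ is bounded in every $C^k$. The limit would have $\chi > 0$, and short-time existence would extend the solution past $T$.
\end{proof}

Convergence now follows from an energy argument in the manner of Cao \cite{Cao85}.

\begin{lem}
\label{lem-decay}
For every $k$ we have $\|\partial_t\chi_t\|_{C^k} + \|Y_t\|_{C^k} \leq C_k e^{-\lambda_k t}$. The forms $\chi_t$ converge smoothly to a Ricci-flat K\"ahler form $\omega_\CY \in [\omega]$, and $|\Omega|_{\omega_\CY}$ is constant.
\end{lem}

\begin{proof}
We have $\chi^3 = \rho\mu$ for the fixed volume form $\mu = 6i\,\Omega \wedge \overline\Omega$. Since $\int\chi^3 = \int\omega^3$, the $\mu$-average $\bar\rho$ of $\rho$ is independent of $t$. Let $E = \int_X (\rho - \bar\rho)^2 \mu$. From $\partial_t\rho = \rho\, \Delta_\chi H(\rho)$ we get
\[
    \frac{dE}{dt} = 2\int_X (\rho - \bar\rho)\, \Delta_\chi H(\rho)\, \chi^3 = -2\int_X H'(\rho)\, |\partial\rho|_\chi^2\, \chi^3 \leq -\lambda E.
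\]
The last step uses \eqref{eqn-volume}, Lemma \ref{lem-uniform}, and the Poincar\'e inequality for the fixed pair $(\omega,\mu)$. So $\rho - \bar\rho$ decays exponentially in $L^2$.

By Lemma \ref{lem-higher}, the interpolation inequality $\|f\|_{W^{k,2}}^2 \leq C_k \|f\|_{L^2} \|f\|_{W^{2k,2}}$ and Sobolev embedding, $\rho - \bar\rho$ decays exponentially in every $C^k$. The same is then true of $\partial_t\chi = \ddb H(\rho)$ and of $Y$. Integrating in time, $\chi_t$ converges smoothly to a form in $[\omega]$, which is positive by Lemma \ref{lem-uniform}. The limit has $\rho \equiv \bar\rho$, so it is Ricci-flat by \eqref{eqn-Kahler}.
\end{proof}

\subsection{The Limiting Diffeomorphism}
\label{subsect-limit}

\begin{lem}
\label{lem-diffeo}
As $t \to \infty$, the maps $\Theta_t$ converge smoothly to a diffeomorphism $\Theta_\infty$.
\end{lem}

\begin{proof}
In the variable $s = t/(1+t) \in [0,1)$, the family $\Theta_t$ is generated by $Z_s = (1+t)^2\, Y_t$. Set $Z_1 = 0$. By Lemma \ref{lem-decay}, the map $s \mapsto Z_s$ is continuous on the closed interval $[0,1]$ in every $C^k$ norm. On a compact manifold such a vector field generates diffeomorphisms for all $s \in [0,1]$, and these depend continuously on $s$ in every $C^k$. Let $\Theta_\infty$ be the one at $s = 1$.
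\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-flow} and \ref{thm-coflow}]
Let $n = 3$. By Lemma \ref{lem-higher}, the solutions \eqref{eqn-solutions} exist for all time. By Lemmas \ref{lem-decay} and \ref{lem-diffeo}, they converge smoothly to the stated limits. Since $|\Omega|_{\omega_\CY}$ is constant, the limits are torsion-free and stationary by \S\ref{subsect-3-folds}. The form $\omega_\CY$ is the only Ricci-flat K\"ahler form in $[\omega]$ by \cite{Cal57}, and $\varphi_t$ is the only Laplacian flow of closed structures with its initial value by \cite{BX11}.

Let $n = 2$. Apply the case just proved to $(T^2 \times X^4, \widehat\omega, \widehat\Omega)$, with $\kappa$ as in \eqref{eqn-2-to-3}. These data are invariant under translations of $T^2$. By uniqueness for \eqref{eqn-MA}, so is $u$. The evolving K\"ahler form is thus the product form $\widehat{\chi_t}$, where $\chi_t = \omega + \kappa^{-1}\ddb u$ on $X^4$. It follows that $Y_t$ is a vector field on $X^4$, so $\Theta_t$ and $\Theta_\infty$ are diffeomorphisms of $X^4$ extended by the identity on $T^2$. The limit of $\chi_t$ lies in $[\omega]$ and gives $\Omega$ constant norm, so it is the Ricci-flat form $\omega_\CY$ of $X^4$. By \eqref{eqn-2-to-3}, the solutions and their limits have the stated form on $T^3 \times X^4$.
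\end{proof}

\begin{thebibliography}{FPPZ21}

\bibitem[Bry05]{Bry05} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem[BX11]{BX11} R. L. Bryant and F. Xu, \emph{Laplacian flow for closed $G_2$-structures: short time behavior}, arXiv:1101.2004.

\bibitem[Cal57]{Cal57} E. Calabi, \emph{On K\"ahler manifolds with vanishing canonical class}, in Algebraic Geometry and Topology, Princeton University Press, 1957, 78--89.

\bibitem[Cao85]{Cao85} H.-D. Cao, \emph{Deformation of K\"ahler metrics to K\"ahler--Einstein metrics on compact K\"ahler manifolds}, Invent. Math. 81 (1985), 359--372.

\bibitem[CL26]{CL26} B. Chow and Y. Liao, \emph{A geometric K\"ahler--Ricci flow proof of the Calabi--Yau theorem}, arXiv:2611.12800.

\bibitem[Chu14]{Chu14} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for nonlinear elliptic and parabolic equations in geometry}, arXiv:1410.3354.

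\bibitem[FPPZ21]{FPPZ21} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Geometric flows for the Type IIA string}, Camb. J. Math. 9 (2021).

\bibitem[GSS26]{GSS26} B. Guo, J. Song and J. Sturm, \emph{An elementary proof of Ko{\l}odziej's $L^\infty$-estimate}, arXiv:2612.34180.

\bibitem[KMT12]{KMT12} S. Karigiannis, B. McKay and M.-P. Tsui, \emph{Soliton solutions for the Laplacian coflow of some $G_2$-structures with symmetry}, Differential Geom. Appl. 30 (2012), 318--333.

\bibitem[Kry82]{Kry82} N. V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982), 487--523.

\bibitem[Lie96]{Lie96} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem[Lu68]{Lu68} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. 2 (1968), 299--312.

\bibitem[PPZ19]{PPZ19} D. H. Phong, S. Picard and X. Zhang, \emph{A flow of conformally balanced metrics with K\"ahler fixed points}, Math. Ann. 374 (2019); arXiv:1805.01029.

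\bibitem[PS22]{PS22} S. Picard and C. Suan, \emph{Flows of $G_2$-structures associated to Calabi--Yau manifolds}, arXiv:2209.03411.

\bibitem[PZ19]{PZ19} S. Picard and X. Zhang, \emph{Parabolic complex Monge--Amp\`ere equations on compact K\"ahler manifolds}, arXiv:1906.10235.

\bibitem[ST07]{ST07} J. Song and G. Tian, \emph{The K\"ahler--Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. 170 (2007), 609--653.

\bibitem[TW10]{TW10} V. Tosatti and B. Weinkove, \emph{Estimates for the complex Monge--Amp\`ere equation on Hermitian and balanced manifolds}, Asian J. Math. 14 (2010); arXiv:0909.4496.

\bibitem[Wan92]{Wan92} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. 45 (1992), 141--178.

\bibitem[Wan12]{Wan12} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations}, Math. Res. Lett. 19 (2012), 939--946.

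\bibitem[Yau78a]{Yau78a} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem[Yau78b]{Yau78b} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\end{thebibliography}

\end{document}
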